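\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\GN}{\Gamma_{\textup{N}}}
\newcommand{\GD}{\Gamma_{\textup{D}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
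\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Reconstruction of indefinite elastic inclusions]{Direct reconstruction of indefinite elastic inclusions with Lipschitz shear modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The outer approach of the monotonicity method locates an elastic inclusion by comparing the measured Neumann-to-Dirichlet map with those of a cavity and a rigid body. Its justification has required the perturbations of the Lam\'e parameters to have a fixed sign locally near the boundary of the inclusion.

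We prove that no sign condition is needed if the shear modulus of the inclusion is Lipschitz continuous near that boundary and the background shear modulus is $C^{1,1}$ there. The first Lam\'e parameters of both the inclusion and the background are only bounded and measurable. The result holds for every contrast, in every dimension $d\geq2$, for data on any open part of the boundary, and in the presence of cavities and rigid parts.
\end{abstract}

\maketitle

\noindent Keywords: linear elasticity, monotonicity method, indefinite inclusions, Carleman estimate.

\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 35B60, 74B05.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inverse problem of elastostatics asks what boundary loads and the resulting displacements reveal about the Lam\'e parameters $\lambda$ and $\mu$ of a body. Uniqueness for a nearly constant shear modulus $\mu$ goes back to \cite{ER,NU}. For smooth parameters and full boundary data in three dimensions, this restriction was recently removed in \cite{DD,OAIel}; see \cite{DDDZ} for $C^{16}$ parameters at a positive frequency.

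Here the aim is to find the set where $(\lambda,\mu)$ differs from a known background $(\lambda_0,\mu_0)$ by the \emph{monotonicity method} \cite{CDGH,HU,TR}, which was brought to elasticity in \cite{EH}. Eberle-Blick, Garde, and Hyv\"onen \cite[Theorem~4.5]{EGH} proved that a test set $C$ contains the inclusion $D$ exactly when the measured Neumann-to-Dirichlet (ND) map lies between the maps for a rigid body and for a cavity in $C$. They assume that $\lambda-\lambda_0$ and $\mu-\mu_0$ never have opposite signs, and that $\mu-\mu_0$ is nontrivial and of one sign near a dense set of points of $\partial D$. For constant $\mu_0$ in three dimensions, Garde, Hyv\"onen, and Pohjola \cite{GHP} recover the outer shape of $\supp(\mu-\mu_0)$ regardless of $\lambda$, again under a sign condition on $\mu-\mu_0$. Both works use localized potentials \cite{Geb}, which concentrate energy in a region where the perturbation has one sign.

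Our main result, Theorem~\ref{thm:main}, shows that the test of \cite{EGH} remains exact when no such region exists. It suffices that, near $\partial D$, the background modulus $\mu_0$ is $C^{1,1}$ and $\mu$ is Lipschitz continuous. A jump across a Lipschitz piece of $\partial D$ is also allowed. The parameters $\lambda$ and $\lambda_0$ need only be bounded and measurable. The perturbations may thus have opposite signs, change sign infinitely often, or vanish to infinite order at $\partial D$. They may also be present in $\lambda$ alone. The theorem covers definite inclusions as well and contains \cite[Theorem~4.5]{EGH}. The regularity required of the unknown pair is that of the unique continuation theorem in \cite{LNUW}. We do not settle the case of a merely measurable shear modulus with sign changes along $\partial D$; see Remark~\ref{rem:open}.

If the test is passed, background solutions can be continued into the inclusion as solutions for the unknown parameters. We show that this transfer is a local operator, and then that it is the identity. Transfer functionals on shrinking spheres were used for smooth Riemannian metrics in \cite{OAIan}; see also \cite{CJLT}. Our estimate for them compares degree-raising and degree-lowering operators on spherical harmonics, as is done in \cite{OAIan} and in tensor tomography \cite{PS,PSU}. We also borrow quantitative Runge approximation from \cite{RS}, the use of an inversion from \cite{DKSU}, and variants of the reductions of the Lam\'e system in \cite{ER,LNUW}. The main new ingredients are a Carleman estimate for sequences of moments that tolerates the distribution $\nabla^2\mu$ as a potential, and an iteration that extends it to nonsmooth backgrounds.

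Section~\ref{sec:forward} fixes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:mono}--\ref{sec:locality} develop the tools, and the proofs are completed in Sections~\ref{sec:prooflocal} and~\ref{sec:proofmain}.

\subsection{Remarks on notation}

Function spaces are real, and their finite-dimensional target spaces are suppressed. We write $\sg u$ for the symmetric gradient and $\dev$ for the trace-free part of a matrix. Further, $B(x,t)$ is an open ball, $B_t=B(0,t)$, and $B_{s,t}=\{s<\abs{x}<t\}$. Brackets denote inner products or dual pairings, and an unlabelled norm is an $L^2$ norm unless defined otherwise. The value of the constant $K>0$ may differ between occurrences. Operator inequalities are meant in the sense of quadratic forms.

\section{Forward problem} \label{sec:forward}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain with connected complement. Let $\GD$ and $\GN$ be disjoint nonempty open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$, and put $\cV=\{v\in H^1(\Omega):v|_{\GD}=0\}$. The family $\cA$ consists of the compact subsets of $\Omega$ that have connected complement and are closures of (possibly empty) open sets with Lipschitz boundary.

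A pair $(\lambda,\mu)$ has bulk modulus $\kappa=\lambda+2\mu/d$, elasticity tensor $\bC M=\lambda(\tr M)I+2\mu M$, and operator $Lu=-\nabla\cdot(\bC\sg u)$. Subscripts on the pair carry over to these objects. The pair is \emph{finite} on a set if $\mu$ and $\kappa$ are measurable and lie between two positive constants there.

The background $(\lambda_0,\mu_0)$ is finite in $\Omega$. For the unknown pair there are disjoint $D_0,D_\infty\in\cA$ such that $\mu=\kappa=0$ in $D_0$, $\mu=\kappa=\infty$ in $D_\infty$, and the pair is finite in the rest of $\Omega$. With the convention $\infty\cdot0=0$, its energy is
\begin{equation*}
\cE(v)=\int_\Omega 2\mu\abs{\dev\sg v}^2+\kappa\abs{\nabla\cdot v}^2\di x,\qquad v\in\cV.
\end{equation*}
For a load $f\in\cV^*$ that vanishes near $D_0$, the displacement $Gf$ is the maximizer in
\begin{equation} \label{eq:var}
\inner{f,Gf}=\max_{v\in\cV}\bigl(2\inner{f,v}-\cE(v)\bigr).
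\end{equation}
By Korn's inequality it exists and is unique in $\Omega\setminus D_0$, and $G$ is linear and symmetric. The ND map on $L^2(\GN)$ is $\Lambda g=(Gg)|_{\GN}$. This is the weak formulation of \cite{EGH}, except that $\lambda$ need not be positive.

We write $\cE_0$, $G_0$, and $\Lambda_0$ for the background objects, and use $\cE_0$ also for the associated bilinear form. For $C\in\cA$, the ND maps $\Lambda_C^\emptyset$ and $\Lambda_\emptyset^C$ are obtained by replacing the background moduli in $C$ by $0$ and by $\infty$, respectively.

\section{Reconstruction of indefinite inclusions} \label{sec:results}

Let $\Sigma$ be the essential support of $(\mu-\mu_0,\kappa-\kappa_0)$, which is assumed to be a compact subset of $\Omega$. The set to be reconstructed is the \emph{outer shape} $D$, the complement of the unbounded component of $\R^d\setminus\Sigma$. Note that $\partial D\subseteq\Sigma$.

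\begin{definition}
The background has the \emph{unique continuation property} (UCP) if the following holds for every domain $U\subseteq\Omega$. An $H^1$ solution of $L_0u=0$ in $U$ is trivial if it vanishes in a nonempty open set, or if $\Omega\setminus U$ is compact and both $u$ and its traction vanish on $\GN$.
\end{definition}

The UCP holds when $\mu_0$ is Lipschitz continuous \cite{LNUW}. The statement about $\GN$ follows from the interior one by extending $u$ by zero across a piece of $\GN$.

\begin{definition} \label{def:adm}
A point of $\partial D$ is \emph{admissible} if it is the center of a ball $O$ in which one of the following holds.
\begin{enumerate}[\rm(A)]
\item The pair $(\lambda,\mu)$ is finite and $\mu_0\in C^{1,1}(O)$. Moreover, either $\mu\in C^{0,1}(O)$, or $D$ has Lipschitz boundary in $O$ and $\mu|_{D\cap O}$ is Lipschitz continuous.
\item The functions $\mu-\mu_0$ and $\kappa-\kappa_0$ are both nonnegative or both nonpositive. Extreme values are allowed.
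\item The pair $(\lambda,\mu)$ is finite, $\mu_0$ is constant, and $\mu-\mu_0$ does not change sign.
\end{enumerate}
\end{definition}

The substance of this paper is case (A), which involves no signs.

\begin{assumption} \label{assump}
The closed set $\cZ$ of non-admissible points of $\partial D$ has Lebesgue measure zero, and $B\setminus\cZ$ is connected for every open ball $B$.
\end{assumption}

This holds if $D\in\cA$ and the admissible points are dense in $\partial D$. It also holds, for arbitrary $D$, if $\cZ$ has zero $(d-1)$-dimensional Hausdorff measure.

\begin{theorem} \label{thm:main}
Suppose that the background has the UCP and that Assumption~\ref{assump} holds. For $C\in\cA$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $D\subseteq C$.
\item $\Lambda_C^\emptyset\geq\Lambda\geq\Lambda_\emptyset^C$.
\item There is $K>0$ such that
\begin{equation} \label{eq:lin}
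\abs{\inner{(\Lambda-\Lambda_0)g,g}}\leq K\int_C\abs{\sg G_0g}^2\di x\qquad\text{for all }g\in L^2(\GN).
\end{equation}
\end{enumerate}
Moreover, {\rm(iii)} implies {\rm(i)} for every compact $C\subset\Omega$ with connected complement.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofmain}.
\end{proof}

Condition (iii) is a linearized test. In the setting of \cite[Theorem~4.5]{EGH}, $D$ belongs to $\cA$ and points of type (B) are dense in $\partial D$, so that result is included. Case (A) gives the following.

\begin{corollary}
Let $\mu_0\in C^{1,1}(\overline\Omega)$ and let $(\lambda,\mu)$ be finite near $\partial D$. Suppose that $\mu$ is Lipschitz continuous near $\partial D$, or that $D\in\cA$ and $\mu|_D$ is Lipschitz continuous near $\partial D$. Then
\begin{equation*}
D=\bigcap\,\{C\in\cA:\Lambda_C^\emptyset\geq\Lambda\geq\Lambda_\emptyset^C\}.
\end{equation*}
\end{corollary}

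For example, $\mu-\mu_0$ may equal $t^2\sin(1/t)$ at small depth $t$ in $D$, or vanish identically, while $\lambda$ is an arbitrary function for which the pair is finite.

Case (A) rests on a local uniqueness theorem. By a \emph{Green operator} for $L$ in a ball $O$ we mean a symmetric linear map $\sG$ from the compactly supported elements of $H^{-1}(O)$ to $H^1(O)$ that satisfies $L\sG f=f$ and is bounded for each fixed compact support.

\begin{theorem} \label{thm:local}
Let $(\lambda_0,\mu_0)$ and $(\lambda_1,\mu_1)$ be finite in a ball $O$, with $\mu_0\in C^{1,1}(O)$ and $\mu_1\in C^{0,1}(O)$, and let them coincide in an open set $U\subseteq O$. Suppose that they have Green operators such that $\sG_0f=\sG_1f$ in $U$ whenever $\supp f\subset U$. If $p\in O$ lies on the boundary of an open ball contained in $U$, then the two pairs coincide in a neighborhood of $p$.
\end{theorem}
\begin{proof}
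See Section~\ref{sec:prooflocal}.
\end{proof}

\begin{remark} \label{rem:open}
We have neither proved nor disproved Theorem~\ref{thm:main} without Assumption~\ref{assump}. The argument for (A) uses quantitative unique continuation for the unknown medium, which is unavailable for measurable $\mu$. At that regularity even the scalar Calder\'on problem lacks uniqueness \cite{OAInon}. We also leave open whether $\mu_0\in C^{0,1}$ suffices in (A).
\end{remark}

\section{Interior monotonicity inequalities} \label{sec:mono}

\begin{lemma} \label{lem:easy}
In Theorem~\ref{thm:main}, {\rm(i)} implies {\rm(ii)} and {\rm(ii)} implies {\rm(iii)}.
\end{lemma}
\begin{proof}
If $D\subseteq C$, then $\cE$ lies between the energies of the two test media, and \eqref{eq:var} gives (ii).

Next put $h=G_0g$ and write $v=h+w$ in \eqref{eq:var}. Korn's inequality on the components of $C$, followed by an extension, gives $w\in\cV$ with $\sg w=-\sg h$ in $C$ and $\cE_0(w)\leq K\norm{\sg h}_{L^2(C)}^2$. Hence
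\begin{equation*}
\inner{(\Lambda_0-\Lambda_\emptyset^C)g,g}\leq\cE_0(w)\leq K\norm{\sg h}_{L^2(C)}^2.
\end{equation*}
For the cavity, \eqref{eq:var} gives
\begin{equation*}
\inner{(\Lambda_C^\emptyset-\Lambda_0)g,g}=\max_{w\in\cV}\Bigl(\int_C\bC_0\sg h:\sg(h+2w)\di x-\int_{\Omega\setminus C}\bC_0\sg w:\sg w\di x\Bigr).
\end{equation*}
The expression being maximized depends only on $w|_{\Omega\setminus C}$, so we may assume $\norm{\sg w}_{L^2(C)}\leq K\norm{\sg w}_{L^2(\Omega\setminus C)}$. The maximum is therefore at most $K\norm{\sg h}_{L^2(C)}^2$, and (ii) implies (iii).
\end{proof}

In the rest of this section, the background has the UCP and $C\subset\Omega$ is a compact set satisfying \eqref{eq:lin}. Let $U$ be the intersection of $\Omega$ with the unbounded component of $\R^d\setminus(C\cup D)$. It is connected because $\partial\Omega$ is. Put $Jv=\sg v|_C$.

\begin{lemma} \label{lem:green}
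There is a bounded self-adjoint operator $Q$ on $L^2(C)$ such that $\widetilde G=G_0+G_0J^*QJG_0$ satisfies $Gf=\widetilde Gf$ in $U$ for all $f\in H^{-1}$ with compact support in $U$.
\end{lemma}
\begin{proof}
By \eqref{eq:lin} and polarization, $\inner{(\Lambda-\Lambda_0)g,g'}=\inner{QJG_0g,JG_0g'}$ for a bounded self-adjoint $Q$. Thus $(G-\widetilde G)g$ solves the background equation in $U$, with zero trace and traction on $\GN$, and so vanishes in $U$. By symmetry, $(G-\widetilde G)f$ has zero trace on $\GN$. It also solves the homogeneous equation in $U$ with zero traction on $\GN$, and the UCP applies again.
\end{proof}

\begin{lemma} \label{lem:ineq}
Let $O\Subset\Omega\setminus C$ be a ball, and let $h=G_0f$ with $f\in H^{-1}$ compactly supported in $U\cap O$. With $K$ independent of $f$,
\begin{align}
\int_O2(\mu_0-\mu)\abs{\dev\sg h}^2+(\kappa_0-\kappa)\abs{\nabla\cdot h}^2\di x&\leq K\norm{h}_{H^1(\Omega\setminus\overline O)}^2, \label{eq:soft}\\
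\int_O2\Bigl(\mu_0-\frac{\mu_0^2}{\mu}\Bigr)\abs{\dev\sg h}^2+\Bigl(\kappa_0-\frac{\kappa_0^2}{\kappa}\Bigr)\abs{\nabla\cdot h}^2\di x&\leq K\norm{h}_{H^1(\Omega\setminus\overline O)}^2, \label{eq:stiff}
\end{align}
provided that $\overline O\cap D_\infty=\emptyset$ for \eqref{eq:soft} and $\overline O\cap D_0=\emptyset$ for \eqref{eq:stiff}.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:green} gives $\abs{\inner{f,Gf}-\cE_0(h)}\leq K\norm{Jh}^2$. If $\chi$ is smooth, equals one on $O$, and vanishes near $D_\infty$, then $\inner{f,Gf}\geq2\cE_0(h)-\cE(\chi h)$ by \eqref{eq:var}. This proves \eqref{eq:soft}.

For \eqref{eq:stiff}, let $\chi$ vanish near $D_0$ instead. With $u=Gf$ we have $\inner{f,Gf}=2\cE_0(h,\chi u)-\cE(u)$. Completing squares bounds the integrand in $O$ by $2\mu_0^2\mu^{-1}\abs{\dev\sg h}^2+\kappa_0^2\kappa^{-1}\abs{\nabla\cdot h}^2$. The remaining integral is at most $K\norm{h}_{H^1(\Omega\setminus\overline O)}^2$, by Korn's inequality for $u$ in $\Omega\setminus(\overline O\cup D_0)$.
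\end{proof}

The next lemma settles case (B) and reduces the other cases to a Lipschitz continuous $\mu$. Gradients of harmonic functions are used as test fields, as in \cite{GHP}.

\begin{lemma} \label{lem:reduce}
If $p\in(\partial U\cap\partial D)\setminus C$ is admissible, then in some neighborhood of $p$ the pair $(\lambda,\mu)$ is finite, $\mu_0$ is $C^{1,1}$, and $\mu$ is Lipschitz continuous.
\end{lemma}
\begin{proof}
Let $O\Subset\Omega\setminus C$ be a ball centered at $p$ and smaller than the one in Definition~\ref{def:adm}.

\emph{Case (B) cannot occur.} One of \eqref{eq:soft} and \eqref{eq:stiff} holds with nonnegative weights, which we call $a$ and $a'$. Let $B\Subset O$ be a ball so small that $(U\cap O)\setminus\overline B$ compactly contains a ball $\omega$, and let $h_B\in H^1(B)$ solve $L_0h_B=0$. We claim that $(h_B,0)$ is a limit in $H^1(B)\times H^1(\Omega\setminus\overline O)$ of restrictions of fields $G_0f$ with $f\in L^2(\omega)$. Indeed, if a functional $(l_1,l_2)$ annihilates these restrictions, then $w=G_0(l_1+l_2)$ vanishes in $\omega$, and hence in $O\setminus\overline B$. Testing with an extension of $h_B$ supported in $O$ gives $l_1(h_B)=\int_B\bC_0\sg w:\sg h_B\di x=0$, as claimed.

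It follows that $a\dev\sg h_B=0$ and $a'\nabla\cdot h_B=0$. Choose $h_B=Mx$ on $\partial B$, where $M$ is symmetric with nonzero trace and nonzero trace-free part. The mean of $\sg h_B$ over $B$ is $M$, and its mean square is bounded independently of $B$. By the Cauchy--Schwarz inequality, neither $\{a>0\}$ nor $\{a'>0\}$ has a density point in $O$. This contradicts $p\in\Sigma$.

\emph{An inequality for the shear modulus.} Suppose that the pair is finite near $\overline O$, that $\mu_0$ is Lipschitz there, and that $\mu-\mu_0$ has one sign in $O$. Let $O'$ be the concentric ball of half the radius, and let $\chi\in C_c^\infty(O)$ equal one on $O'$. For $\phi\in C^\infty(\overline O)$ with $\supp\Delta\phi\subset U\cap O'$, put $f=-\nabla((\lambda_0+2\mu_0(p))\Delta\phi)$. Computing $L_0(\chi\nabla\phi)$ gives
\begin{equation*}
\norm{G_0f-\chi\nabla\phi}_{H^1(\Omega)}\leq Ke(\phi),\qquad e(\phi)=\norm{(\mu_0-\mu_0(p))\nabla^2\phi}_{L^2(O)}+\norm{\nabla\phi}_{H^1(O\setminus\overline{O'})}.
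\end{equation*}
Since $\Delta\phi=0$ on $\Sigma\cap O$, Lemma~\ref{lem:ineq} yields
\begin{equation} \label{eq:shear}
\int_{O'}\abs{\mu-\mu_0}\abs{\nabla^2\phi}^2\di x\leq Ke(\phi)^2.
\end{equation}

\emph{Case (C).} Let $B\Subset O'$ be a small ball. By Runge's theorem, harmonic functions with a single singularity in $(U\cap O')\setminus\overline B$ approximate $x_1x_2$ near $\overline B$ and zero near $\overline O\setminus O'$. Cutting them off near the singularity and using \eqref{eq:shear} gives $\mu=\mu_0$ in $B$. Hence $\mu=\mu_0$ in $O'$.

\emph{Case (A).} Only the second alternative needs attention. Near $p$, the exterior side of $\partial D$ lies in $U$. It suffices to show that the interior trace of $\mu$ equals $\mu_0$ on $\partial D$ near $p$. If not, move $p$ to a point where they differ, and shrink $O$ so that $\mu-\mu_0$ has one sign and is bounded away from zero in $D\cap O$. There are balls $B(p_s,cs)\Subset U$ with $\abs{p_s-p}=s\to0$ and fixed $c>0$. Let $\phi_s$ be the Newtonian potential of a rescaled radial mollifier supported in $B(p_s,cs)$. The left side of \eqref{eq:shear} is then at least $K^{-1}s^{-d}$. On the other hand, $\abs{\nabla^2\phi_s}\leq K(s+\abs{x-p})^{-d}$ gives $e(\phi_s)^2=o(s^{-d})$, a contradiction.
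\end{proof}

\section{Transfer of solutions} \label{sec:transfer}

This section concerns the setting of Theorem~\ref{thm:local}. Let $\mathbb E$ be the exterior algebra of $\R^d$, and let $\gamma_j$ be the sum of exterior and interior multiplication by the $j$th basis vector. Write $\gamma(\xi)=\sum\xi_j\gamma_j$ and $\cD=\sum\gamma_j\partial_j$. Then $\cD^2=\Delta$, and $\cD u=\nabla\cdot u+\mathrm{d}u$ for a vector field $u$. Put
\begin{equation*}
b_i=\nabla\log\mu_i,\qquad\theta_i=\frac{\mu_i}{\lambda_i+2\mu_i}\in(0,1),\qquad q_i[u]=\theta_i^{-1}\nabla\cdot u+\mathrm{d}u,
\end{equation*}
and let $\Theta_i$ multiply the scalar part of an element of $\mathbb E$ by $\theta_i$. Since $\cD q_i[u]=\nabla\cdot(\mu_i^{-1}\bC_i\sg u)$, the equation $L_iu=0$ is equivalent to
\begin{equation} \label{eq:first}
\cD u=\Theta_iq,\qquad\cD q=-\mu_i^{-1}(\bC_i\sg u)b_i,
\end{equation}
where $q=q_i[u]$. Elliptic bootstrapping shows that $u$ and $q$ belong to $W^{1,s}_{\rm loc}$ for every $s<\infty$, with the corresponding interior estimates. In particular, they are continuous.

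After magnifying about $p$, we may assume that $B(p,3)\subset O$ and $B(p+e,1)\subset U$ for a unit vector $e$. Further magnification makes
\begin{equation} \label{eq:zoom}
\norm{\nabla b_0}_\infty+\sum_{i=0,1}\bigl(1+\norm{\lambda_i/\mu_i}_\infty\bigr)\norm{b_i}_\infty
\end{equation}
as small as we wish. Every smallness requirement on \eqref{eq:zoom} will depend only on $d$.

We use the standard Carleman estimate with a source in divergence form \cite{IP}. Let $\varphi=\abs{x}^{-\beta}$ with $\beta$ large and fixed. If $w\in H^1$ has compact support in $B_{1/200,1}$ and $\Delta w=f_0+\nabla\cdot f$, then for all large $\tau$,
\begin{equation} \label{eq:carl}
\tau^{3/2}\norm{e^{\tau\varphi}w}+\tau^{1/2}\norm{e^{\tau\varphi}\nabla w}\leq K\bigl(\norm{e^{\tau\varphi}f_0}+\tau\norm{e^{\tau\varphi}f}\bigr).
\end{equation}
Apply this to $\chi u$ and $\chi q$, where $\chi$ is a radial cutoff and $(u,q)$ solves \eqref{eq:first}. Up to terms supported on $\supp\nabla\chi$, it bounds $\norm{e^{\tau\varphi}\chi\nabla u}$ by $K\tau^{1/2}\norm{e^{\tau\varphi}\chi q}$. It bounds the latter by $\norm{e^{\tau\varphi}\chi\nabla u}$ times a multiple of \eqref{eq:zoom}, so the coupling is absorbed. Caccioppoli's inequality and optimization in $\tau$ then give, for concentric balls with radii $1/100\leq r_1<r_2<r_3\leq1$,
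\begin{equation} \label{eq:three}
\norm{u}_{L^2(B_{r_2})}\leq K\norm{u}_{L^2(B_{r_1})}^{\vartheta}\norm{u}_{L^2(B_{r_3})}^{1-\vartheta}.
\end{equation}
Any positive $\vartheta<(r_2^{-\beta}-r_3^{-\beta})/(r_1^{-\beta}-r_3^{-\beta})$ is allowed, so $\vartheta$ may approach one as $r_2\to r_1$. In particular, both operators have the interior unique continuation property.

\begin{lemma} \label{lem:transfer}
There is $\eta_0=\eta_0(d)\in(0,1)$ such that, for $0<s\leq1$ and $\{i,j\}=\{0,1\}$, every $L_i$-solution in $H^1(B(p,s))$ agrees in $U\cap B(p,\eta_0s)$ with a unique $L_j$-solution in $H^1(B(p,\eta_0s))$. The resulting linear map is bounded.
\end{lemma}
\begin{proof}
By scaling and symmetry, take $p=0$, $s=1$, and $i=0$. Let $h$ be the given solution and $\omega=B(e,1/4)$. For $\phi\in L^2(B_{1/2})$ we have $\inner{\phi,h}=\inner{L_0(\chi h),\sG_0\phi}$, where $\chi\in C_c^\infty(B_{7/8})$ equals one on $B_{3/4}$. Caccioppoli's inequality and a chain of inequalities \eqref{eq:three} in $B_{1/2,2}$ give, with $\vartheta=\vartheta(d)>0$,
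\begin{equation*}
\abs{\inner{\phi,h}}\leq K\norm{h}_{H^1}\norm{\sG_0\phi}_{L^2(\omega)}^\vartheta\norm{\phi}^{1-\vartheta}\leq K\norm{h}_{H^1}\bigl(2^{\alpha k}\norm{\sG_0\phi}_{L^2(\omega)}+2^{-k}\norm{\phi}\bigr)
\end{equation*}
for all $k\geq0$, where $\alpha=(1-\vartheta)/\vartheta$. By the Hahn--Banach theorem, there are $f_k\in L^2(\omega)$ with
\begin{equation*}
\norm{f_k}\leq K2^{\alpha k}\norm{h}_{H^1},\qquad\norm{h-\sG_0f_k}_{L^2(B_{1/2})}\leq K2^{-k}\norm{h}_{H^1}.
\end{equation*}
The $L_1$-solutions $\sG_1(f_{k+1}-f_k)$ have norms $O(2^{\alpha k})$ in $B_{1/2}$ and $O(2^{-k})$ in $B(e/8,1/8)\subset U$. Apply \eqref{eq:three} with center $e/8$ and radii $1/8$, $1/8+2\eta_0$, and $1/4$. If $\eta_0$ is small in terms of $\alpha$, then $\sG_1f_k$ converges geometrically in $L^2(B_{2\eta_0})$, and hence in $H^1(B_{\eta_0})$. The limit is the required solution, and it is unique by unique continuation.
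\end{proof}

Put $\eta=\eta_0/4$, let $0<\rho\leq\eta^2/4$, and move the origin to $p+\rho e$. Then $B_\rho\subset U$ and $p\in\partial B_\rho$. Lemma~\ref{lem:transfer} transfers solutions from $B_s$ to $B_{\eta s}$ whenever $\eta/4\leq s\leq1$.

\begin{lemma} \label{lem:annulus}
There is a bounded linear map $T$ from the $L_0$-solutions in $H^1(B_{\rho/4,1})$ to the $L_1$-solutions in $H^1(B_{\rho/3,\eta})$ such that $Th=h$ in $B_{\rho/3,\rho}$ and
\begin{equation} \label{eq:far}
\norm{Th}_{L^2(B_{\eta/4,\eta})}\leq K\norm{h}_{H^1(B_{\eta^2/8,1})}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_t$ be smooth, vanish near $\overline{B_t}$, and equal one outside $B_{4t/3}$. Write $\chi=\chi_{\rho/4}$ and $\chi'=\chi_{\eta^2/8}$, and let $f=L_0(\chi h)$ and $f'=L_0(\chi'h)$ in $B_1$. Symmetry implies $\sG_0L_0w=w$ for compactly supported $w$. Therefore
\begin{equation*}
\chi h-\sG_0f=\chi'h-\sG_0f'.
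\end{equation*}
This is an $L_0$-solution in $B_1$, bounded by the right side of \eqref{eq:far}. Let $u$ be its transfer to $B_\eta$, and put $Th=\sG_1f+u$. Since $\supp f\subset U$, we have $Th=h$ in $B_{\rho/3,\rho}$.

It remains to estimate $\sG_1f$. For $\phi\in L^2(B_{\eta/4,\eta})$, transfer $\sG_1\phi$ from $B_{\eta/4}$ to an $L_0$-solution $z$ in $B_{\eta^2/4}$. Then $\inner{\phi,\sG_1f}=\inner{f,z}=\inner{f',z}$, which is at most $K\norm{\phi}\norm{h}_{H^1(B_{\eta^2/8,1})}$.
\end{proof}

\section{A Carleman estimate for moment sequences} \label{sec:carleman}

For $\mathbb E$-valued $u\in H^1_{\rm loc}$ and $q\in L^2_{\rm loc}$, define
\begin{equation} \label{eq:P}
\cP(u,q)=\Bigl(\cD u,\ \cD q+\sum_{j=1}^d\bigl(\partial_j(V_ju)-V_j\partial_ju\bigr)\Bigr)+V_0(u,q).
\end{equation}
The matrices $V_0,\dots,V_d$ are measurable and bounded by $\epsilon$. In this section and the next, $\epsilon>0$ is a sufficiently small constant depending only on $d$. We have $\cP(\chi a)=\chi\cP a+\gamma(\nabla\chi)a$ for smooth $\chi$. Moreover, $\cP$ is closed in $L^2$ on pairs supported in a fixed compact set, since its first row controls $\nabla u$.

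Let $\cH_n$ be the space of homogeneous harmonic polynomials of degree $n$ in $y\in\R^d$, with the Fischer inner product $\inner{g,h}_{\rm F}=g(\partial)h$. Let $A_j=\partial/\partial y_j$. Its adjoint $Z_j\colon\cH_n\to\cH_{n+1}$ is
\begin{equation*}
Z_jh=y_jh-\tfrac12\beta_n\abs{y}^2A_jh,\qquad\beta_0=0,\quad\beta_n=\frac{2}{2n+d-2}\ \ (n\geq1).
\end{equation*}
The $Z_j$ commute and $\sum Z_j^2=0$. On $\cH_n$ we have $\sum Z_jA_j=n$ and
\begin{equation} \label{eq:ccr}
A_jZ_k=\delta_{jk}+Z_kA_j-\beta_nZ_jA_k.
\end{equation}
Let $\alpha_n$ be the squared norm of $\xi\cdot A$ on $\cH_n$, for a real unit vector $\xi$. By \eqref{eq:ccr}, $\alpha_1=1$ and $\alpha_{n+1}=1+(1-\beta_n)\alpha_n$. Since $\alpha_2\beta_2=4(d-1)/(d^2+2d)$ and $\beta_{n+1}^{-1}=\beta_n^{-1}+1$, induction gives
\begin{equation} \label{eq:twothirds}
\alpha_n\beta_n\leq\tfrac23,\qquad n\geq2.
\end{equation}

Fix $\tau\geq1$, $r_0>0$, and an integer $N\geq2$, and put
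\begin{equation} \label{eq:r}
\psi(x)=\tfrac12\tau\abs{x}^2,\qquad r(x)=r_0e^{-\psi(x)},\qquad\sigma_n=(n+1)\tau.
\end{equation}
For $n\geq-1$ and $k\in\{1,2\}$, define
\begin{equation*}
\norm{a}_n=\norm{e^{(n+1)\psi}a},\qquad\norm{a}_{n,1}=\norm{\nabla a}_n+\sigma_n\norm{a}_n,\qquad\omega_{n,k}^2=\frac{2^n\,\Gamma(n+N+1+d/2)}{r_0^{2n}(n+2)^k}.
\end{equation*}
Below, the $n$th term of a sequence is a function of $x$ with components in $\cH_n$, and it is zero for $n<0$. Constants in this section depend only on $d$.

\begin{lemma} \label{lem:second}
Let $\omega_n=\omega_{n,k}$ with $k\in\{1,2\}$. Suppose that finite sequences $a_n\in H^1$ and $f_n,g_n\in L^2$ are supported in a compact subset of $B_2$ on which $\tau^2r\leq\epsilon$, and that
\begin{equation*}
\Delta a_n+2Z\cdot\nabla a_{n-1}=f_n+\nabla\cdot g_n,\qquad n\geq0.
\end{equation*}
Then
\begin{equation} \label{eq:second}
\sum_n\omega_n^2\norm{a_n}_{n,1}^2\leq K\tau\sum_n\bigl(\omega_{n-1}^2\norm{f_n}_{n-1}^2+(n+1)\omega_n^2\norm{g_n}_n^2\bigr).
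\end{equation}
\end{lemma}
\begin{proof}
The functions $t_n=e^\psi\omega_n/\omega_{n-1}$ satisfy $t_n^2\geq(n+1)/(2r^2)$. The ratios $\vartheta_n=t_{n-1}^2/t_n^2$ are constants with $\vartheta_n\leq1$ and $\vartheta_1\leq3/4$. Set $\vartheta_0=1$.

In Steps 1 and 2 we assume $g_n=0$ and allow supports in $B_3$. Then $a_n\in H^2$, and by density we may take $a_n$ smooth. Let $\bar r$ be the maximum of $r$ on the supports.

\emph{Step 1: the cross terms.} For $s\in\R$, put $\nabla_s=\nabla-s\tau x$ and $\Delta_s=\nabla_s\cdot\nabla_s$. Componentwise,
\begin{equation} \label{eq:heis}
\nabla_s^*=-\nabla_{-s},\qquad[\nabla_{s,j}^*,\nabla_{s,l}]=2s\tau\delta_{jl},\qquad t_n^{-1}\nabla_s=\nabla_{s-1}t_n^{-1}.
\end{equation}
For $s\geq0$ these relations imply
\begin{equation} \label{eq:hypo}
\norm{\Delta_sv}^2-\norm{\Delta_{-s}v}^2=8s\tau\norm{\nabla_s^*v}^2+8d(s\tau)^2\norm{v}^2\geq0.
\end{equation}
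Let $v_n=\omega_ne^{(n+1)\psi}a_n$ and $m_n=\norm{\nabla v_n}+\sigma_n\norm{v_n}$, so that $m_n$ is comparable to $\omega_n\norm{a_n}_{n,1}$. Put
\begin{equation*}
X_n=Z\cdot\nabla_{n+1}v_n,\qquad X_n'=A\cdot\nabla_{n+1}^*v_n,\qquad Y_n=\Delta_n(t_n^{-1}v_n).
\end{equation*}
Then $\omega_{n-1}e^{n\psi}f_n=Y_n+2X_{n-1}$. For $n\geq1$, integration by parts and \eqref{eq:heis} give
\begin{equation*}
\inner{X_{n-1},Y_n}=\inner{t_n^{-1}\Delta_{-n}v_{n-1},X_n'+2\tau(x\cdot A)v_n}+4n\tau\inner{Z\cdot\nabla_n^*v_{n-1},t_n^{-1}v_n}.
\end{equation*}
The operators $A_j$ and $Z_j$ occurring here have norm at most $\sqrt n$. The last term is thus bounded by $K\tau\bar rm_{n-1}m_n$. So is the term containing $x\cdot A$, after one more integration by parts. Furthermore, $t_{n-1}^{-1}\Delta_{-n}v_{n-1}=\Delta_{-n-1}(t_{n-1}^{-1}v_{n-1})$. This differs from $\Delta_{1-n}(t_{n-1}^{-1}v_{n-1})$ by at most $K\tau\bar rn^{-1/2}m_{n-1}$ in norm. By \eqref{eq:hypo} and $\norm{X_n'}\leq K\sqrt n\,m_n$,
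\begin{equation*}
\abs{\inner{X_{n-1},Y_n}}\leq\vartheta_n^{1/2}\norm{Y_{n-1}}\norm{X_n'}+K\tau\bar rm_{n-1}m_n.
\end{equation*}
Expanding the squares and summing, we obtain
\begin{equation} \label{eq:sum}
\sum_n\omega_{n-1}^2\norm{f_n}_{n-1}^2\geq4\sum_nI_n-K\tau\bar r\sum_nm_n^2,\qquad I_n=\norm{X_n}^2-\vartheta_n\norm{X_n'}^2.
\end{equation}

\emph{Step 2: positivity.} Abbreviate $v=v_n$ and $\mathsf D=\nabla_{n+1}$. From \eqref{eq:ccr} and \eqref{eq:heis},
\begin{align*}
\norm{X_n}^2&=\norm{X_n'}^2+2n\sigma_n\norm{v}^2+\norm{\mathsf Dv}^2-\beta_n\norm{A\cdot\mathsf Dv}^2,\\
\norm{\mathsf Dv}^2&=\norm{\mathsf D^*v}^2+2d\sigma_n\norm{v}^2,\\
\norm{A\cdot\mathsf Dv}^2&=\sum_{j,l}\inner{A_j\mathsf D_l^*v,A_l\mathsf D_j^*v}+2n\sigma_n\norm{v}^2\leq n\norm{\mathsf D^*v}^2+2n\sigma_n\norm{v}^2.
\end{align*}
As $n\beta_n\leq1$, it follows that $I_n\geq2(n+d-1)\sigma_n\norm{v}^2\geq2\tau^{-1}\sigma_n^2\norm{v}^2$.

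Next replace $\mathsf D$ by $\nabla$ in the first identity, at a cost of $K\sigma_n\norm{v}m_n$. By Plancherel's theorem, $\norm{A\cdot\nabla v}^2\leq\alpha_n\norm{\nabla v}^2$. Hence
\begin{equation*}
I_n\geq\tfrac14\norm{\nabla v}^2-K\sigma_n\norm{v}m_n.
\end{equation*}
For $n=0$ this is immediate, and for $n\geq2$ it follows from \eqref{eq:twothirds}. For $n=1$ we use $\beta_1\leq1$ together with the spare term $\frac14\norm{X_1'}^2$. The two lower bounds give $m_n^2\leq K\tau I_n$. Since $\tau^2\bar r$ is small, \eqref{eq:sum} proves \eqref{eq:second} when $g_n=0$.

\emph{Step 3: divergence terms.} Put $\varrho_n=(\sqrt{n+1}\,t_n)^{-1}$, which is at most $K\epsilon/\sigma_n$ on the supports. Cover $\supp g_n$ by balls $B(x_i,\varrho_n(x_i))$ whose doubles have bounded overlap. On each double, $\varrho_n$ and $e^{(n+1)\psi}$ vary by bounded factors. Split $g_n$ into disjointly supported pieces $g_n^i$ in these balls. Solve $\Delta z^i=\nabla\cdot g_n^i$ with zero Dirichlet data in the double, multiply by a cutoff equal to one on the original ball, and sum over $i$. This gives
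\begin{equation*}
\nabla\cdot g_n=\Delta z_n+e_n,\qquad\norm{\varrho_n^{-1}z_n}_n+\norm{\nabla z_n}_n+\norm{\varrho_ne_n}_n\leq K\norm{g_n}_n.
\end{equation*}
Apply the case already proved to $a_n-z_n$, whose source is $f_n+e_n-2Z\cdot\nabla z_{n-1}$. Since $\omega_{n-1}\norm{e_n}_{n-1}=\sqrt{n+1}\,\omega_n\norm{\varrho_ne_n}_n$, we obtain \eqref{eq:second}.
\end{proof}

The gradient on the left side of \eqref{eq:second} is what absorbs the distributional potential in \eqref{eq:P}.

\begin{proposition} \label{prop:moments}
Let $\omega_n=\omega_{n,1}$. Suppose that the pairs $a_n=(u_n,q_n)$ are supported in a fixed compact subset of $B_1$ on which $\tau^2r\leq\epsilon$, and that $\cP a_n+\gamma(Z)a_{n-1}=s_n\in L^2$ for $n\geq0$. Then
\begin{equation*}
\sum_n\omega_n^2\norm{a_n}_n^2\leq K\sum_n\omega_n^2\norm{s_n}_n^2,
\end{equation*}
provided that the left side is finite.
\end{proposition}
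\begin{proof}
Multiplying $a_n$ by $\min\{1,(2-n/M)_+\}$ produces the additional source $M^{-1}\gamma(Z)a_{n-1}$ for $M<n\leq2M$. Its weighted norm tends to zero as $M\to\infty$, since $\sqrt n\,t_n/M$ stays bounded. We may therefore assume that the sequence is finite.

Write the equations as $\cD u_n+\gamma(Z)u_{n-1}=g_n$ and $\cD q_n+\gamma(Z)q_{n-1}=\widetilde g_n$. Since $\gamma(Z)^2=0$,
\begin{equation*}
\Delta u_n+2Z\cdot\nabla u_{n-1}=\cD g_n+\gamma(Z)g_{n-1},
\end{equation*}
and likewise for $q_n$ and $\widetilde g_n$. Lemma~\ref{lem:second} with $k=2$ gives
\begin{equation} \label{eq:uest}
\sum_n\omega_n^2\sigma_n^{-1}\norm{u_n}_{n,1}^2\leq K\sum_n\omega_n^2\bigl(\norm{s_n}_n^2+\epsilon^2\norm{a_n}_n^2\bigr).
\end{equation}

As $\widetilde g_n$ only lies in $H^{-1}$, we smooth $q_n$ by one derivative. Let $\mathcal N$ be the fundamental solution of $\Delta$, and let $\chi\in C_c^\infty(B_1)$ equal one near the origin. Let $J_n^l$, $1\leq l\leq d$, be convolution with $\chi(\sigma_nx)\partial_l\mathcal N(x)$, and let $J_n^0$ be convolution with $(\nabla\chi)(\sigma_nx)\cdot\nabla\mathcal N(x)$. Put $J_{-1}^l=J_0^l$. Then
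\begin{equation} \label{eq:recover}
v=\sum_{l=1}^d\partial_lJ_n^lv-\sigma_nJ_n^0v.
\end{equation}
For each $l$, which we now suppress, and for $v$ supported in $B_1$,
\begin{equation*}
\norm{J_nv}_{n,1}+\norm{J_{n-1}v}_{n,1}\leq K\norm{v}_n,\qquad\norm{\Delta(J_n-J_{n-1})v}_n\leq K\tau\norm{v}_n.
\end{equation*}
Without weights, the first bound follows from Plancherel's theorem and scaling. The second holds because the convolution kernel has $L^1$ norm at most $K\sigma_n/(n+1)$. The weights can be inserted since they vary by bounded factors over distances $2/\sigma_n$. In particular,
\begin{equation*}
\norm{J_n\widetilde g_n}_n+\norm{J_{n-1}\widetilde g_n}_n\leq K\sigma_n^{-1}\bigl(\norm{s_n}_n+\epsilon\norm{q_n}_n+\epsilon\norm{u_n}_{n,1}\bigr).
\end{equation*}
The smoothed sequence satisfies
\begin{equation*}
\Delta J_nq_n+2Z\cdot\nabla J_{n-1}q_{n-1}=\cD J_{n-1}\widetilde g_n+\gamma(Z)J_{n-1}\widetilde g_{n-1}+\Delta(J_n-J_{n-1})q_n,
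\end{equation*}
and $\tau^2r\leq K\epsilon$ on its supports. Apply Lemma~\ref{lem:second} with $k=1$, counting the last two terms as $f_n$. The last one contributes at most $K\tau^3\bar r^2\sum\omega_n^2\norm{q_n}_n^2$. By \eqref{eq:recover},
\begin{equation*}
\sum_n\omega_n^2\norm{q_n}_n^2\leq K\sum_n\omega_n^2\bigl(\norm{s_n}_n^2+\epsilon^2\norm{q_n}_n^2+\epsilon^2\sigma_n^{-1}\norm{u_n}_{n,1}^2\bigr).
\end{equation*}
Add \eqref{eq:uest} and absorb the terms containing $\epsilon^2$.
\end{proof}

\section{Locality results} \label{sec:locality}

Let $\cP$ be as in \eqref{eq:P}. For $\R^{d+1}$-valued $W$, let
\begin{equation} \label{eq:Q}
\cQ W=\Delta W+\sum_{j=1}^dQ_j\partial_jW+Q_0W,\qquad\cS=\{W\in H^1(B_2):\cQ W=0\},
\end{equation}
where the matrices $Q_j$ are measurable on $\R^d$ and bounded by $\epsilon$. Solutions belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$. The goal of this section is the following result.

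\begin{proposition} \label{prop:locality}
There are $0<r_*<\ell<1/10$, depending only on $d$, with the following property. Let $0<\delta\leq r_*/2$. Let $\cT$ be a linear map from $\cS$ to pointwise defined solutions of $\cP a=0$ in $B_{\delta,2\ell}$ such that, for some $K$,
\begin{alignat}{2}
\abs{\cT W(x)}&\leq K\sup\nolimits_{B_{6\ell}}\abs{W},&\qquad&x\in B_{\delta,2\ell}, \label{eq:T1}\\
\abs{\cT W(x)}&\leq K\sup\nolimits_{B_{r_*}}\abs{W},&&x\in B_{\delta,3\delta/2}, \label{eq:T2}\\
\abs{\cT W(x)}&\leq K\bigl(\abs{W(x)}+\abs{\nabla W(x)}\bigr),&&x\in B_{\ell,2\ell}. \label{eq:T3}
\end{alignat}
Then, for almost every $x$ in a neighborhood of $\partial B_\ell$, the value $\cT W(x)$ depends only on $W(x)$ and $\nabla W(x)$.
\end{proposition}

\subsection{Two auxiliary lemmas}

\begin{lemma} \label{lem:runge}
Let $B\Subset B_2$ be a ball and let $H\in H^1(B)^*$ annihilate $\cS$. Then $HW=\int_Be\cdot\cQ W\di x$ for all $W\in H^2(B_2)$, where $e\in L^2$ depends linearly and boundedly on $H\in H^1(B_2)^*$. Consequently, every solution of $\cQ W=0$ near $\overline B$ is a limit in $H^1(B)$ of elements of $\cS$.
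\end{lemma}
\begin{proof}
The map $\cQ\colon H_0^1(B_2)\to H^{-1}(B_2)$ is invertible. Let $e\in H_0^1(B_2)$ represent $H\cQ^{-1}$. Since $W-\cQ^{-1}\cQ W\in\cS$, we have $HW=\int_{B_2}e\cdot\cQ W\di x$. The extension of $e$ by zero thus solves the transposed equation in $\R^d\setminus\overline B$. This equation has the unique continuation property by \eqref{eq:carl}, so $e=0$ there. The last assertion follows from the Hahn--Banach theorem.
\end{proof}

On the unit ball, put $m(y)=1-\abs{y}^2$ and $\cY_N=L^2(m^{N+1}\di y)$. Let $\cX_N$ be the completion of the polynomials in the norm
\begin{equation*}
\norm{W}_{\cX_N}^2=\int_{B_1}2(N+1)m^N\abs{W}^2+m^{N+1}\abs{\nabla W}^2\di y.
\end{equation*}
It contains $H^1(B_1)$. For $h\in\cH_n$, integration by parts and polar coordinates give
\begin{equation} \label{eq:harmnorm}
\inner{W,h}_{\cX_N}=2(N+1)(n+1)\int_{B_1}m^NWh\di y,\qquad\norm{h}_{\cX_N}^2=\frac{c_{N,d}\,(n+1)\norm{h}_{\rm F}^2}{2^n\,\Gamma(n+N+1+d/2)},
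\end{equation}
with $c_{N,d}$ independent of $n$. The orthogonal projection $\pi$ onto harmonic functions is therefore the same in $\cX_N$ and in $L^2(m^N\di y)$. For a polynomial $f$, let $Rf$ be the polynomial with $\Delta Rf=f$ and $\pi Rf=0$. Thus $R\Delta=I-\pi$.

\begin{lemma} \label{lem:jacobi}
The operators $R$, $\pi\partial_jR$, and $\pi(y\cdot\nabla)R$ map $\cY_N$ to $\cX_N$ with norms at most $2$.
\end{lemma}
\begin{proof}
For $h\in\cH_n$ we have $\Delta(\abs{y}^{2k}h)=c_k\abs{y}^{2k-2}h$ with $c_k=2k(2k+2n+d-2)$. The operators $-m^{-N}\nabla\cdot m^{N+1}\nabla$ and $m^{-N}\Delta m^{N+2}\Delta$ are symmetric in $L^2(m^N\di y)$ and triangular on the sequence $(\abs{y}^{2k}h)_{k\geq0}$. Orthogonalizing this sequence diagonalizes both. The leading coefficients show that the eigenvalues are $2(N+1)(n+2k)+c_k$ and $c_kc_{k+N+1}$. For $k\geq1$,
\begin{equation*}
2(N+1)(n+2k+1)+c_k\leq(2N+3)c_k\leq c_kc_{k+N+1}.
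\end{equation*}
Hence $\norm{Rf}_{\cX_N}^2\leq\int m^{N+2}\abs{f}^2\di y\leq\norm{f}_{\cY_N}^2$.

Let $W=Rf$. Computing $\Delta(m^{N+1}h)$ and using $\pi W=0$ gives
\begin{equation*}
\inner{f,h}_{\cY_N}=4N(N+1)\int_{B_1}m^{N-1}Wh\di y.
\end{equation*}
Write $y_jh=h_++\abs{y}^2h_-$ with $h_\pm\in\cH_{n\pm1}$. Integrating by parts in \eqref{eq:harmnorm} now yields
\begin{equation*}
\inner{y\cdot\nabla W,h}_{\cX_N}=(n+1)\inner{f,h}_{\cY_N},\qquad\inner{\partial_jW,h}_{\cX_N}=(n+1)\inner{f,h_++h_-}_{\cY_N}.
\end{equation*}
The $L^2$ norms of $h_\pm$ on the unit sphere do not exceed that of $h$. Evaluating the radial beta integrals gives $(n+1)\norm{g}_{\cY_N}\leq\norm{h}_{\cX_N}$ for each $g\in\{h,h_+,h_-\}$. The remaining two bounds follow because different degrees are orthogonal.
\end{proof}

\subsection{Shrinking the domain of dependence}

Let $\cT$ be as in Proposition~\ref{prop:locality}, and define
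\begin{equation*}
\nu(x,t)=\sup\bigl\{\abs{\cT W(x)}:W\in\cS,\ \sup\nolimits_{B(x,t)}\abs{W}<1\bigr\}\in[0,\infty].
\end{equation*}
This function is measurable, by separability, and nonincreasing in $t$.

\begin{lemma} \label{lem:step}
Let $0\leq\chi\in C_c^\infty(B_{\delta,2\ell})$, and let $r$ be as in \eqref{eq:r} with $\tau^2r\leq\epsilon$ on $\supp\chi$. If $\chi\,\nu(\cdot,r/2)\in L^2$, then, with $K=K(d)$,
\begin{equation} \label{eq:step}
\bigl\lVert r^{-1}\chi\,\nu(\cdot,r/3)\bigr\rVert\leq K\bigl\lVert r^{-1}\abs{\nabla\chi}\,\nu(\cdot,r/8)\bigr\rVert.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathsf a<\infty$ be any number larger than the norm on the right side. Write $W_x(y)=W(x+r(x)y)$. Then $r^2(\cQ W)_x=(\Delta+r\mathsf Q_x)W_x$, where the first-order operator $\mathsf Q_x\colon\cX_N\to\cY_N$ has norm at most $K\epsilon$.

By a \emph{kernel} we mean a measurable family of bounded linear maps $F(x)$ from $\cX_N$, or from $\cY_N$, to $\mathbb E^2$ that vanishes outside $\supp\chi$ and satisfies
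\begin{equation*}
\norm{F}^2:=\int r^{-2}\abs{F(x)}^2\di x<\infty.
\end{equation*}
We consider kernels $F,S$ on $\cX_N$ and $E$ on $\cY_N$ such that, as functions of $x$,
\begin{equation} \label{eq:kernel}
\cP(FW_x)=E(r^{-1}\Delta+\mathsf Q_x)W_x+SW_x\qquad\text{for all polynomials }W.
\end{equation}
We first represent $\chi\cT$ by such an $F$. Then we reduce the norm of $F$ without changing its action on $\cS$.

\emph{Step 1: a first representation.} Put $\Phi=\chi\cT$ and $\Psi=\gamma(\nabla\chi)\cT$, so that $\cP\Phi=\Psi$ on $\cS$. Choose a finite smooth partition of unity $(\chi_i)$ near $\supp\chi$ and balls $O_i$, $O_i'$ such that, for $x\in\supp\chi_i$,
\begin{equation*}
B(x,0.6\,r(x))\subset O_i\subset B(x,0.7\,r(x)),\qquad B(x,r(x)/7)\subset O_i'\subset B(x,r(x)/6).
\end{equation*}
Give $H^1(O_i)$ and $H^1(O_i')$ the norms obtained by rescaling to the unit ball. Let $\Pi_i$ and $\Pi_i'$ be the orthogonal projections onto the closures of $\cS$ in these spaces. By interior estimates and the hypotheses, for almost every $x\in\supp\chi_i$ the functional $\Phi(x)$ extends to the first closure and $\Psi(x)$ extends to both. Their norms are square integrable in $x$. Define
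\begin{equation*}
FW_x=\sum_i\chi_i\Phi\Pi_iW,\qquad SW_x=\sum_i\chi_i\Psi\Pi_i'W.
\end{equation*}
Since $\cP$ is closed,
\begin{equation*}
\cP(FW_x)-SW_x=\sum_i\bigl(\chi_i\Psi\Pi_i-\chi_i\Psi\Pi_i'+\gamma(\nabla\chi_i)\Phi\Pi_i\bigr)W.
\end{equation*}
For almost every $x$, the right side is a functional on $H^1(B(x,0.7\,r(x)))$ that annihilates $\cS$. Lemma~\ref{lem:runge} provides an $E$ satisfying \eqref{eq:kernel}. All three families involve only $\abs{y}\leq0.7$, so they are kernels for every $N$. Moreover, $FW_x=\Phi W$ on $\cS$, and
\begin{equation} \label{eq:Sbound}
\norm{S}\leq K(36/35)^{N/2}\mathsf a,
\end{equation}
because $S$ involves only $\abs{y}\leq1/6$.

\emph{Step 2: the harmonic part.} Fix $N$ and any kernels satisfying \eqref{eq:kernel}. Treating each component of $W$ separately, define moments $a_n$ and $s_n$ by
\begin{equation*}
\inner{a_n(x),h}_{\rm F}=r^nF(x)h,\qquad\inner{s_n(x),h}_{\rm F}=r^n\bigl(E(x)\mathsf Q_x+S(x)\bigr)h,\qquad h\in\cH_n.
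\end{equation*}
Expand $h(\,\cdot-x)$ in fixed polynomials with coefficients depending on $x$. The product rule and \eqref{eq:kernel} give $\cP a_n+\gamma(Z)a_{n-1}=s_n$. By \eqref{eq:harmnorm}, $\sum\omega_{n,1}^2\norm{a_n}_n^2$ agrees with $c_{N,d}\,r_0^2\norm{F\pi}^2$ up to a factor of two, and similarly for $s_n$. Proposition~\ref{prop:moments} therefore gives
\begin{equation} \label{eq:Fpi}
\norm{F\pi}\leq K\bigl(\epsilon\norm{E}+\norm{S}\bigr).
\end{equation}

\emph{Step 3: removing the nonharmonic part.} Let $\mathsf R_j=\pi(\partial_j+(\partial_jr)\,y\cdot\nabla)R$. Since $\abs{\nabla r}\leq1$, Lemma~\ref{lem:jacobi} bounds its norm by $4$. We claim that \eqref{eq:kernel} also holds, with the same $S$, for
\begin{equation*}
F'=F-FR(\Delta+r\mathsf Q_x)=F\pi-rFR\mathsf Q_x,\qquad E'=\sum_j\gamma_jF\mathsf R_j-r(E\mathsf Q_x+S)R.
\end{equation*}
For a polynomial $f$, define $Y(x,\cdot)$ by $Y(x,x+r(x)y)=r(x)^2(Rf_x)(y)$. This is a polynomial whose coefficients are smooth in $x$ and whose Laplacian is $f$. Thus $\partial_{x_j}Y(x,\cdot)$ is harmonic. Differentiating $\pi(Y(x,\cdot)_x)=0$ with respect to $x_j$ gives $(\partial_{x_j}Y(x,\cdot))_x=-r\mathsf R_jf_x$. The product rule and \eqref{eq:kernel} now yield
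\begin{equation*}
\cP(r^2FRf_x)=rEf_x+r^2(E\mathsf Q_x+S)Rf_x-r\sum_j\gamma_jF\mathsf R_jf_x=r(E-E')f_x.
\end{equation*}
By closedness this extends to $f\in L^2(B_2)$. Taking $f=\cQ W$ and subtracting from \eqref{eq:kernel} proves the claim.

Since $F\mathsf R_j=F\pi\mathsf R_j$, estimate \eqref{eq:Fpi} gives
\begin{equation*}
\norm{F'}+\norm{E'}\leq K\epsilon\bigl(\norm{F}+\norm{E}\bigr)+K\norm{S}.
\end{equation*}
Here $K$ depends only on $d$, so we may assume $K\epsilon\leq1/2$. Start from the kernels of Step~1 and repeat the construction sufficiently many times. By \eqref{eq:Sbound}, we obtain for each $N\geq2$ a kernel $\Xi_N$ on $\cY_N$ such that
\begin{equation*}
F_N=F-\Xi_N(\Delta+r\mathsf Q_x)\quad\text{satisfies}\quad\norm{F_N}\leq K(36/35)^{N/2}\mathsf a
\end{equation*}
as a kernel on $\cX_N$. We still have $F_NW_x=\Phi W$ for $W\in\cS$.

\emph{Step 4: the limit $N\to\infty$.} The function $k(x)=\sum_N(30/31)^{N/2}\abs{F_N(x)}$ satisfies $\norm{r^{-1}k}\leq K\mathsf a$. With $R$ taken at level $N$,
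\begin{equation*}
(\Xi_{N+1}-\Xi_N)(I+r\mathsf Q_xR)=(F_N-F_{N+1})R.
\end{equation*}
The inclusions $\cX_N\subset\cX_{N+1}$ and $\cY_N\subset\cY_{N+1}$ are uniformly bounded. Hence $(\Xi_{N+1}-\Xi_N)(x)$ has norm at most $K(31/30)^{N/2}k(x)$ on $\cY_N$.

Let $\zeta\in C_c^\infty(B_{1/4})$ equal one on $B_{1/5}$, and let $W\in\cS$. Outside $B_{1/5}$ we have $m\leq24/25<30/31$. Thus $F_N((1-\zeta)W_x)\to0$ whenever $k(x)<\infty$, and
\begin{equation*}
\Phi W(x)=F_2(\zeta W_x)-\sum_{N\geq2}(\Xi_{N+1}-\Xi_N)(\Delta+r\mathsf Q_x)(\zeta W_x).
\end{equation*}
The function $(\Delta+r\mathsf Q_x)(\zeta W_x)$ vanishes in $B_{1/5}$, and its $L^2$ norm is at most $K\norm{W_x}_{H^1(B_{1/4})}$. The series therefore converges geometrically. By Caccioppoli's inequality, $\abs{\Phi W(x)}\leq Kk(x)\sup_{B(x,r/3)}\abs{W}$, which proves \eqref{eq:step}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:locality}}

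If the right side of \eqref{eq:step} is finite, then the conclusion for $r$ supplies the integrability hypothesis for every radius function $r'\geq2r/3$. Consider a continuous path of parameters $(r_0,\tau)$ along which $\tau^2r\leq\epsilon$ on $\supp\chi$ and the right side is finite. It is then enough to check the integrability hypothesis at the start of the path.

Put $\ell=\epsilon/20$, with $\epsilon$ so small that $e^{-2\ell^2}\geq4/5$. Define the depth $z(x)=(\ell^2-\abs{x}^2)/2$ and
\begin{equation*}
M(z,t)=\norm{\nu(\cdot,t)}_{L^2(\{0<z(x)<z\})}.
\end{equation*}
Let $t_0=t_0(d)>0$ be small, and set $r_*=t_0/10$ and $z_0=\ell^2/4$. From now on, constants may depend on $\cT$.

\emph{Initial bound.} Take $\tau=1$ and $\chi=1$ on $B_{3\delta/2,\ell}$, and decrease $r_0$ from $20\ell$ to $2t_0$. At the start $r/2\geq8\ell$, so \eqref{eq:T1} gives the hypothesis of Lemma~\ref{lem:step}. Throughout, $r/8\geq2r_*$, so the right side of \eqref{eq:step} is finite by \eqref{eq:T2} and \eqref{eq:T3}. Hence $M(z_0,t_0)<\infty$.

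\emph{A recursive bound.} Suppose that $M(z,t)<\infty$, where $z\leq z_0$. Let $\tau\geq\ell^{-2}$ satisfy $24t\tau^2\leq\epsilon$, and let $0<z'\leq z-1/\tau$. Choose $\chi$ equal to one for $0\leq z(x)\leq z-1/\tau$, supported where $-1/\tau\leq z(x)\leq z$, and with $\abs{\nabla\chi}\leq K\tau$. Use the path
\begin{equation*}
r(x)=24te^{-\tau'(z-z(x))},\qquad1\leq\tau'\leq\tau.
\end{equation*}
At its start $r/2\geq t$ on $\supp\chi$. Throughout, $r/8\geq t$ on the inner part of $\supp\nabla\chi$. On the outer part, \eqref{eq:T3} and interior estimates give $\nu(x,r/8)\leq K/r$. At $\tau'=\tau$, the right side of \eqref{eq:step} is thus at most $K\tau(t^{-1}M(z,t)+t^{-2}e^{2\tau z})$. Consequently,
\begin{equation} \label{eq:rec}
M\bigl(z',8te^{-\tau(z-z')}\bigr)\leq K\tau\bigl(M(z,t)+t^{-1}e^{\tau(z+z')}\bigr).
\end{equation}

\emph{Iteration.} Let $t_k=2^{-k}t_0$ and $z_{k+1}=z_k-3t_k^{1/4}$. For small $t_0$ we have $z_k\geq\ell^2/8$, and all uses of \eqref{eq:rec} below are permitted. First take $(z,t,z')=(z_k,t_k,z_{k+1})$ and $\tau=t_k^{-1/4}$. Since $8e^{-3}<1/2$, induction gives
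\begin{equation*}
M(z_k,t_k)\leq\exp(Kt_k^{-1/4}).
\end{equation*}
Now use \eqref{eq:rec} with $(z,t)=(z_k,t_k)$, $z'=\ell^2/48$, and the larger parameter $\tau=t_k^{-1/3}$. Put $\rho_k=8t_ke^{-\tau(z_k-z')}$. As $z_k+z'\leq\frac75(z_k-z')$, we obtain $M(z',\rho_k)\leq K\rho_k^{-3/2}$.

By Fatou's lemma, $\liminf_k\rho_k^{3/2}\nu(x,\rho_k)<\infty$ for almost every $x$ with $0<z(x)<z'$. If $W\in\cS$ and $\nabla W$ vanish at such a point, then $\sup_{B(x,t)}\abs{W}=O(t^{7/4})$, and so $\cT W(x)=0$. Together with \eqref{eq:T3}, this proves the proposition. \qed

\section{Proof of Theorem~\ref{thm:local}} \label{sec:prooflocal}

We use the normalization of Lemma~\ref{lem:annulus} and fix $\rho=\rho(d)\leq\eta^2/4$ with $16\ell\rho\leq\eta^2r_*$.

\subsection*{Reduction to Proposition~\ref{prop:locality}}

For a vector field $w$ and a scalar function $f$, put $\varpi=\nabla\cdot w-2b_0\cdot\nabla f$ and consider the system
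\begin{equation} \label{eq:pot}
\Delta f=\theta_0\varpi-\nabla\cdot w,\qquad\Delta w=2(\nabla b_0)\nabla f-2(\sg w)b_0-\frac{\lambda_0}{\mu_0}\theta_0\varpi\,b_0.
\end{equation}
Its coefficients are bounded because $\mu_0\in C^{1,1}$. If $(w,f)$ is a solution, then $h=w+\nabla f$ satisfies
\begin{equation} \label{eq:q0}
q_0[h]=\varpi+\mathrm{d}w=\cD w-2b_0\cdot\nabla f.
\end{equation}
Given the first equation in \eqref{eq:pot}, the second is equivalent to $L_0h=0$, by \eqref{eq:first}.

If $L_1u=0$, then $\widetilde q=q_1[u]+2b_1\cdot u$ satisfies $\cD u=\Theta_1(\widetilde q-2b_1\cdot u)$. By \eqref{eq:first}, $\cD\widetilde q$ is the vector field with components
\begin{equation*}
2\bigl(\partial_j(b_1\cdot u)-b_1\cdot\partial_ju\bigr)+\sum_l(\partial_ju_l-\partial_lu_j)(b_1)_l-\frac{\lambda_1}{\mu_1}(\nabla\cdot u)(b_1)_j.
\end{equation*}
The last two terms are linear in $q_1[u]$, with coefficients bounded by $K\abs{b_1}$. For $\epsilon'>0$, the pair $(u,\widetilde q/\epsilon')$ therefore solves a system of the form \eqref{eq:P}, and $(w,\epsilon'f)$ solves one of the form \eqref{eq:Q}. All their coefficients become arbitrarily small if first $\epsilon'$ and then \eqref{eq:zoom} is chosen small.

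Apply the inversion $x^*=\ell\rho\,x/\abs{x}^2$ and the Kelvin transforms
\begin{equation*}
a^\sharp(x)=\abs{x}^{-d}\gamma(x)a(x^*),\qquad W^\flat(x)=\abs{x}^{2-d}W(x^*).
\end{equation*}
They satisfy $\cD a^\sharp=-\ell\rho\abs{x}^{-2}(\cD a)^\sharp$ and $\Delta W^\flat=(\ell\rho)^2\abs{x}^{-4}(\Delta W)^\flat$. On $B_{\ell\rho,2}$ they preserve the forms \eqref{eq:P} and \eqref{eq:Q}, and they increase the coefficient bounds by a factor depending only on $d$. We may thus assume that the new coefficients are bounded by $\epsilon$. Extend them by zero outside $B_{\ell\rho,2}$.

Every $W\in\cS$ equals $(w,\epsilon'f)^\flat$ in $B_{\ell\rho,2}$ for a solution of \eqref{eq:pot} in $B_{\ell\rho/2,1}$. Put $h=w+\nabla f$, $u=Th$, and
\begin{equation*}
\cT W=(u,\widetilde q/\epsilon')^\sharp,\qquad\delta=2\ell\rho/\eta,
\end{equation*}
using a fixed bounded representative of $b_1$. The inversion maps $B_{\rho/4,1}$ into $B_{4\ell}$, and it maps $B_{\delta,2\ell}$ onto $B_{\rho/2,\eta/2}$. Interior estimates and the boundedness of $T$ therefore give \eqref{eq:T1}. It also maps $B_{\eta^2/8,1}$ into $B_{r_*/2}$ and $B_{\delta,3\delta/2}$ onto $B_{\eta/3,\eta/2}$, so \eqref{eq:far} gives \eqref{eq:T2}. Finally, \eqref{eq:T3} follows from \eqref{eq:q0}, since $u=h$ and the two media agree in $B_{\rho/2,\rho}$. Proposition~\ref{prop:locality} applies.

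The elements of $\cS$ with affine boundary values are $C^1$-close to those affine maps. Hence finitely many of them have first-order jets that form a basis near $p^*$. Return to the original coordinates, and recall that $u$ and $q_1[u]$ are continuous. There are a ball $B$ centered at $p$ and a continuous matrix function $\mathcal M$ such that
\begin{equation} \label{eq:M}
(u,q_1[u])=\mathcal M\,(w,f,\nabla w,\nabla f)\qquad\text{in }B.
\end{equation}
By Lemma~\ref{lem:runge} and interior estimates, the same formula can be used for any solution of \eqref{eq:pot} in any ball $B'\subseteq B$. It defines an $L_1$-solution $u$ in $B'$, together with $q_1[u]$, and $u=h$ in $B'\cap B_\rho$.

\subsection*{Identification of the transfer}

If $h$ is a rigid motion in $B$, possibly zero, then $u=h$ in $B$ by unique continuation. This applies to two families of solutions of \eqref{eq:pot}. The first consists of the pairs $(w,0)$ with $w$ a rigid motion. The second consists of the pairs $(-\nabla g,g)$ with
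\begin{equation} \label{eq:g}
\Delta g+2b_0\cdot\nabla g=0.
\end{equation}
By Schauder estimates, the solutions of \eqref{eq:g} in $B_1$ whose boundary values are harmonic polynomials of degree at most two are $C^2$-close to those polynomials. Their second-order jets at any $x\in B$ thus fill the hyperplane defined by \eqref{eq:g}.

It follows that the two families span all first-order jets of $(w,f)$ at $x$ for which $\varpi(x)=0$. Indeed, choose $g$ with $(g,\nabla g,\nabla^2g)=(f,\nabla f,-\sg w)$ at $x$. What remains is the jet of a rigid motion. In view of \eqref{eq:q0} and \eqref{eq:M}, there are continuous $\mathbb E$-valued functions $\alpha$ and $\beta$ on $B$ such that, for all local solutions,
\begin{equation} \label{eq:ab}
u-h=\alpha\varpi,\qquad q_1[u]-q_0[h]=\beta\varpi.
\end{equation}

Fix $x_0\in B$ and a harmonic polynomial vector field $w_*$. In the variable $y=(x-x_0)/s$, the pair $(s^{-1}w,s^{-2}f)$ solves \eqref{eq:pot} with $b_0$ and $\nabla b_0$ multiplied by $s$ and $s^2$. For small $s$, this is a small perturbation of a triangular system. Solve it in $\abs{y}<1$ with boundary values $(w_*,0)$. As $s\to0$, the first component tends to $w_*$ in $W^{2,2d}$ and the second stays bounded in that space. The second tends to zero if $\nabla\cdot w_*=0$. Hence $\varpi\to\nabla\cdot w_*$ uniformly, and $\nabla_xh$ stays bounded in $L^2(\mathrm{d}y)$.

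Choose $w_*=(0,y_1y_2,0,\dots,0)$, so that $\varpi\to y_1$. By \eqref{eq:first} and \eqref{eq:ab},
\begin{equation*}
\cD(\alpha\varpi)=(\Theta_1\beta+\theta_1-\theta_0)\varpi.
\end{equation*}
Rescaling and passing to the limit in distributions gives $\cD_y(y_1\alpha(x_0))=0$, that is, $\gamma_1\alpha(x_0)=0$. Thus $\alpha=0$ and $u=h$. The second equation in \eqref{eq:first} now gives $\abs{\cD(\beta\varpi)}\leq K\abs{\nabla h}$, and the same limit shows that $\beta=0$.

Consequently, $q_1[h]=q_0[h]$ for all local solutions. Near each point there is one with $\varpi\neq0$, so $\lambda_1/\mu_1=\lambda_0/\mu_0$ in $B$. Subtracting the two versions of \eqref{eq:first} then gives
\begin{equation*}
(\bC_0\sg h)(b_1-b_0)=0.
\end{equation*}
Finally, choose $w_*=My$ with $M$ symmetric and trace-free. Then $\bC_0\sg h\to2\mu_0(x_0)M$ in $L^2(\mathrm{d}y)$. At every Lebesgue point $x_0$ of $b_1$, we obtain $M(b_1-b_0)(x_0)=0$ for all such $M$. Hence $b_1=b_0$, and $\mu_1/\mu_0$ is constant in $B$. The constant is one because $B$ meets $U$, so both parameters agree in $B$. \qed

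\section{Proof of Theorem~\ref{thm:main}} \label{sec:proofmain}

By Lemma~\ref{lem:easy}, it remains to show that (iii) implies (i) for a compact $C\subset\Omega$ with connected complement. Suppose that \eqref{eq:lin} holds but $D\not\subseteq C$, and let $U$ be as in Section~\ref{sec:mono}. Note that
\begin{equation} \label{eq:bdry}
\partial U\cap(\Omega\setminus C)\subseteq\partial D\subseteq\Sigma.
\end{equation}

The connected set $\Omega\setminus C$ meets both $U$ and $D$, so it contains a ball $B$ centered on $\partial U$. By \eqref{eq:bdry}, $B\cap D$ has positive measure. By Assumption~\ref{assump}, the set $B\setminus\cZ$ is connected and meets both $U$ and $D$. It therefore contains a point $p\in\partial U$, and this point is admissible.

Lemma~\ref{lem:reduce} gives a ball $O\Subset\Omega\setminus C$ about $p$ in which $(\lambda,\mu)$ is finite, $\mu_0$ is $C^{1,1}$, and $\mu$ is Lipschitz continuous. The operators $\widetilde G$ and $G$ of Lemma~\ref{lem:green} are Green operators for $L_0$ and $L$ in $O$, and they agree in $U\cap O$ for sources supported there. Take a point of $U$ close to $p$. The largest open ball in $U$ centered at that point lies in $O$ and touches $\partial U$ at some $p'\in O$. By Theorem~\ref{thm:local}, $(\lambda,\mu)=(\lambda_0,\mu_0)$ near $p'$. This contradicts \eqref{eq:bdry}. \qed

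\end{document}
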